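\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}

\title{Multi-soft limits to all orders from a soft background field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A soft theorem is derived for tree-level Yang-Mills amplitudes with any number $m$ of simultaneously soft gluons, to all orders in the soft parameter $\tau$ and in any dimension $d\geq4$. All terms from $\tau^{-m}$ through $\tau^{2j+1-m}$ are obtained, by a linear and process-independent rule, from on-shell amplitudes with at most $j$ soft gluons. The soft gluons need not be adjacent, and this range of orders is the largest possible for such a rule. The sub-leading and sub-sub-leading terms are worked out for every $m$. All universal functions in the expansion are generated by the leading soft factor, and the product structure conjectured by Zlotnikov for its Cachazo-He-Yuan (CHY) representation is proved. Related results are given for Yang-Mills-scalar theory and the non-linear sigma model.
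\end{abstract}

\section{Introduction}

Soft theorems go back to Low, Weinberg, Burnett and Kroll \cite{Low,Weinberg,BK}. Consider a color-ordered tree amplitude $A_n$ of gluons, in which $m$ momenta are scaled as $k_a\to\tau k_a$ while $N=n-m\geq4$ remain hard. For $\tau\to0$ it grows like $\tau^{-m}$, and the coefficient is a universal factor times $A_N$. This statement has been developed in two directions: toward many soft gluons, and toward high orders in $\tau$.

The first direction is well understood at leading order. The factorization for general $m$ is due to Berends and Giele \cite{BG2}, and on-shell expressions were found in \cite{Klose,VWZ,Georgiou}. Zlotnikov \cite{Z} used the CHY formalism \cite{CHY} to obtain the leading factor for $m$ adjacent gluons in any dimension, and conjectured that it is a sum of products of one-sided factors. The leading current in color space was recently constructed for all $m$ \cite{LLZ}. Multi-soft limits on split kinematics were studied in \cite{AHF}.

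The second direction is well understood for $m=1$. The sub-leading term is universal \cite{Casali,BDDN}, and gauge invariance fixes a part of each higher term \cite{HS,LLZh}. Beneke, Santana and Stillger \cite{BSS} have separated single emission, to all orders, into a universal part and a local part.

For gluons, the general results known to us that combine both directions stop at the first sub-leading order. Klose et al.\ \cite{Klose} obtained this order for $m=2$ in four dimensions. Laenen et al.\ \cite{LSW,LMSW} gave next-to-eikonal Feynman rules for multiple emission from scalars and quarks. Engel \cite{Engel} proved the theorem for any number of photons, including loop corrections.

Here we treat all $m$ and all orders together. Our main result is that, for every $m$, every $j\geq0$ and every placement of the soft gluons,
\begin{align}
\label{main0}
A_n=H_0+H_1+\dots+H_j+O(\tau^{2j+2-m}).
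\end{align}
Each $H_i$, defined in (\ref{match}), is a gauge-invariant expression containing $i$ soft field strengths. Its coefficients do not depend on $m$ and are fixed by the on-shell amplitudes with at most $i$ soft gluons. Thus $A_N$ determines the first two orders of every multi-soft limit. Single emission determines the next two, double emission the two after that, and so on.

For example, let gluons $1,\dots,m$ be adjacent, between hard legs with momenta $q$ and $p$. The first three orders are
\begin{align}
\label{three}
A_n=\tau^{-m}\Big(S^{(0)}_m+\tau S^{(1)}_m+\tau^2S^{(2)}_m\Big)\hat A_N
+\tau^{2-m}\sum_{r=1}^{m}S_{1\dots r-1}\,G^{\mu\nu}_{r\dots m}(p)\,R_{\mu\nu}+O(\tau^{3-m}).
\end{align}
Here $\hat A_N$ is any analytic off-shell extension of $A_N$, and $S^{(0)}_m=S_{1\dots m}$ is the leading factor of \cite{Z}. The differential operators $S_m^{(r)}$ and the currents $G$ are given in (\ref{Sr}) and (\ref{rec}). The tensor $R_{\mu\nu}$ is the same for all $m$, so it can be read off from $m=1$. We also express these operators and currents through the leading factor, and prove the conjecture of \cite{Z}.

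Several ideas are borrowed. We use Berends-Giele currents \cite{BG1} in perturbiner form \cite{RS,LMS}, together with the background field method \cite{AGS}. That emission from the hard vertex requires a field strength, and so costs two powers of $\tau$, is the mechanism behind the effective field theory proofs of soft theorems \cite{LNS,BHS,BSS}. The correspondence between local operators and on-shell polynomials is familiar from the construction of operator bases \cite{HLMM}. At the first sub-leading order, what we add to \cite{Klose,LSW,LMSW,Engel} is an on-shell operator for hard gluons, for all $m$ and $d$, with the soft self-interactions summed. To our knowledge the higher orders are new for every $m\geq2$.

Section \ref{setup} sets up the soft background. Section \ref{general} proves (\ref{main0}) and shows that it is sharp. Section \ref{examples} derives (\ref{three}), compares with known cases and treats the CHY representation. Section \ref{other} covers other theories. An algebraic fact used in the proof is established in appendix \ref{kernel}.

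\section{The Berends-Giele formulation of Yang-Mills and the soft limit}
\label{setup}

The hard gluons $i=1,\dots,N$ have momenta $p_i$ and polarizations $\zeta_i$. The soft gluons $a=1,\dots,m$ have momenta $k_a$, proportional to $\tau$, and fixed polarizations $\epsilon_a$. The hard data are analytic in $\tau$, and the kinematics is on shell and conserves momentum for every $\tau$. We write
\begin{align}
p_i=\bar p_i+\ell_i,\qquad \ell_i=O(\tau),\qquad f_a=k_a\wedge\epsilon_a,\qquad (u\wedge v)^{\mu\nu}=u^\mu v^\nu-u^\nu v^\mu .
\end{align}
The limit is generic in the following sense. No sum of between $2$ and $N-2$ consecutive $\bar p_i$ is null, no sum of two or more soft momenta is null, and no non-empty sum of soft momenta is orthogonal to a $\bar p_i$. Where powers of $\tau$ are displayed, as in (\ref{three}), they have been taken out of the soft momenta, and the hard momenta are the actual $p_i$.

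Assign non-commuting letters $T_i$ and $t_a$ to the gluons. A field is a series $Z=\sum_XZ_X\,X$ over words without repeated letters. The derivative acts as $\partial_\mu X=k_{X\mu}X$, where $k_X$ is the total momentum of the word. We reserve $I,K,L$ for words in soft letters, and subwords are always consecutive. A color ordering is a cyclic word $w$ that contains $T_1,\dots,T_N$ in this order, and $\Tr[Z]_w$ is the coefficient of $w$ after cyclic rotations are identified. This coefficient is always evaluated with $k_w=0$, so we may integrate by parts under the trace.

For a field $\mathcal A_\mu$ define
\begin{align}
\mathcal F_{\mu\nu}=\partial_\mu\mathcal A_\nu-\partial_\nu\mathcal A_\mu-[\mathcal A_\mu,\mathcal A_\nu],\qquad
\mathcal E_\nu=\partial^\mu\mathcal F_{\mu\nu}-[\mathcal A^\mu,\mathcal F_{\mu\nu}].
\end{align}
Write $w=YT_N$. Let the one-letter coefficients of $\mathcal A$ be the polarization vectors, and solve $\mathcal E=0$ and $\partial\cdot\mathcal A=0$ on the proper subwords of $Y$. This is the Berends-Giele recursion \cite{BG1,LMS}. It has a unique solution, and the amplitude is
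\begin{align}
\label{BG}
A(w)=-\zeta_N\cdot\mathcal E_Y .
\end{align}
The coefficient $\mathcal A_Y$ drops out because $k_Y^2=\zeta_N\cdot k_Y=0$.

The gauge condition is not needed in (\ref{BG}). Any solution of $\mathcal E=0$ on the proper subwords can be brought to Lorenz gauge word by word, by a transformation $g=1+(\text{words of length}\geq2)$. The change $\mathcal E\to g\mathcal Eg^{-1}$ leaves $\mathcal E_Y$ fixed, since $\mathcal E$ vanishes on the shorter words.

Let $B_\mu$ be the Lorenz gauge solution in the soft letters alone, $F_{\mu\nu}$ its field strength, and $\nabla_\mu=\partial_\mu-[B_\mu,\,\cdot\,]$. Then
\begin{align}
\label{softeom}
[\nabla_\mu,\nabla_\nu]=-[F_{\mu\nu},\,\cdot\,],\qquad \nabla^\mu F_{\mu\nu}=0,\qquad \nabla_{[\lambda}F_{\mu\nu]}=0 .
\end{align}
Put $\mathcal A=B+\Psi$, where every word in $\Psi$ contains a hard letter. This gives
\begin{align}
\label{split}
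\mathcal E_\nu&=\Delta\Psi_\nu-\nabla_\nu\nabla\cdot\Psi-V_\nu(\Psi),\qquad
\Delta\Psi_\nu=\nabla^2\Psi_\nu+2[F_{\mu\nu},\Psi^\mu],\\
V_\nu(\Psi)&=\nabla^\mu[\Psi_\mu,\Psi_\nu]+\big[\Psi^\mu,\nabla_\mu\Psi_\nu-\nabla_\nu\Psi_\mu-[\Psi_\mu,\Psi_\nu]\big].\notag
\end{align}
We determine $\Psi$ recursively from
\begin{align}
\label{bgeq}
\Delta\Psi=V(\Psi).
\end{align}
The identity $\partial^\nu\mathcal E_\nu=[\mathcal A^\nu,\mathcal E_\nu]$ then shows that $\chi=\nabla\cdot\Psi$ obeys $\nabla^2\chi=[\Psi^\nu,\nabla_\nu\chi]$. Hence $k_X^2\chi_X$ is linear in the coefficients of $\chi$ on shorter words. Since $\chi$ vanishes on single letters, it vanishes by induction, and (\ref{bgeq}) implies $\mathcal E=0$. In particular, the part $\Phi_i$ of a solution whose only hard letter is $T_i$ satisfies
\begin{align}
\label{wave}
\Delta\Phi_i=0,\qquad \nabla\cdot\Phi_i=0,\qquad \Phi_i=\zeta_iT_i+\dots
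\end{align}
We define $\Phi_N$ by the same equations.

These waves can be found explicitly. We drop the label $i$ and write $x_I=p\cdot k_I$. The Wilson line $W=1+\dots$ in the direction $p$ is defined by $p\cdot\partial W=(p\cdot B)W$, that is
\begin{align}
\label{W}
x_IW_I=\sum_{I=KL,\ K\neq\emptyset}(p\cdot B_K)\,W_L .
\end{align}
It transforms the soft field to light-cone gauge:
\begin{align}
\label{lc}
b_\mu=W^{-1}B_\mu W-W^{-1}\partial_\mu W,\qquad G_{\mu\nu}=W^{-1}F_{\mu\nu}W,\qquad
p\cdot b=0,\qquad p^\mu G_{\mu\nu}=p\cdot\partial\,b_\nu .
\end{align}
Let $\hat\partial$ count only the soft momentum of a word, and let $\hat D_\mu=\hat\partial_\mu-[b_\mu,\,\cdot\,]$. On $\Phi=W\phi W^{-1}$ the operator $\nabla^2$ becomes $2p\cdot\hat\partial+\hat D^2$ acting on $\phi$. Therefore $\phi=\sum_{r\geq0}\phi^{(r)}$, with
\begin{align}
\label{phi}
\phi^{(0)}_\nu=\zeta_\nu T,\qquad
\phi^{(r+1)}_\nu=-\frac1{2p\cdot\hat\partial}\Big(\hat D^2\phi^{(r)}_\nu+2[G_{\mu\nu},\phi^{(r)\mu}]\Big).
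\end{align}
Every word in the bracket contains a soft letter, so the division is allowed.

We say that a series has \emph{order} $r$ if the coefficient of each word with $s$ soft letters is $O(\tau^{r-s})$. Orders add under multiplication. The current $B_I$ is homogeneous of degree $1-|I|$ in the soft momenta. It follows that $B$ and $b$ have order $1$, that $F$ and $G$ have order $2$, and that $W$ has order $0$. By (\ref{phi}), $\phi^{(r)}$ has order $r$, so $\Phi_i$ has order $0$.

\section{Factorization to all orders for Yang-Mills and the general result}
\label{general}

We first show that one local expression gives the amplitudes for all $m$. We then show that its terms with $j$ field strengths are detected by $j$ soft gluons.

\subsection{The amplitude as a local series}
\label{locality}

Let $\bar P_\mu$ multiply a word by the sum of the $\bar p_{i\mu}$ over its hard letters, and define
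\begin{align}
D_\mu=\nabla_\mu-\bar P_\mu .
\end{align}
This operator obeys the Leibniz rule, has the same commutator as $\nabla_\mu$, and raises the order by one.

By a \emph{local series} we mean a formal sum of traces of the following kind. Each trace has one factor $D\cdots D\Phi_i$ for each hard leg, in cyclic order, and any number of factors $D\cdots DF$ between them. All indices are contracted with constant tensors. The weight of a term is the number of $D$'s plus twice the number of $F$'s, and we allow finitely many terms of each weight. A term of weight $r$ contributes $O(\tau^{r-m})$ to a word with $m$ soft letters.

We identify local series that agree on every $w$. We denote by $\mathcal L_j$ the space of those that can be written with at least $j$ field strengths in each term. Thus
\begin{align}
\label{count}
Q\in\mathcal L_j\quad\Longrightarrow\quad Q_w=O(\tau^{2j-m}).
\end{align}

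Now solve (\ref{bgeq}) on the proper subwords of $Y$, and set $\Psi_Y=0$. The term $\nabla_\nu\chi$ in (\ref{split}) equals $k_{Y\nu}\chi_Y$ on $Y$ and drops out of (\ref{BG}). Since $V-\Delta\Psi$ vanishes on all proper subwords of $Y$, we may also replace $\zeta_NT_N$ by $\Phi_N$. We obtain
\begin{align}
\label{root}
A(w)=\zeta_N\cdot(V-\Delta\Psi)_Y=\Tr\big[(V-\Delta\Psi)\cdot\Phi_N\big]_w=\Tr\big[V(\Psi)\cdot\Phi_N\big]_w .
\end{align}
The last step uses $\Delta\Phi_N=0$ and the symmetry of $\Delta$ under the trace.

Because $V$ is at least quadratic, (\ref{root}) involves only the parts of $\Psi$ with at most $N-2$ hard letters. Those with one hard letter are the $\Phi_i$. On each of the others $\bar P^2\neq0$, and we can invert $\Delta$ as a geometric series:
\begin{align}
\label{geom}
\Psi=\sum_{s\geq0}\frac{(-M)^s}{(\bar P^2)^{s+1}}\,V(\Psi),\qquad
MZ_\nu=(2\bar P\cdot D+D^2)Z_\nu+2[F_{\mu\nu},Z^\mu].
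\end{align}
The operator $M$ raises the order, so this is the Laurent expansion in $\tau$ of the solution. The right hand side is built from parts of $\Psi$ with fewer hard letters. We iterate until only the $\Phi_i$ remain, and distribute the derivatives by the Leibniz rule. None of these steps refers to the number or the position of the soft letters. Hence there is a single $\mathcal O\in\mathcal L_0$ such that
\begin{align}
\label{local}
A(w)=\mathcal O_w\qquad\text{for all }w.
\end{align}

\subsection{Reduction to on-shell data}
\label{reduction}

The coefficients of $\mathcal O$ come from off-shell diagrams. To replace them by on-shell data we prove the following statement:
\begin{align}
\label{key}
Q\in\mathcal L_j\ \text{ and }\ Q_w=0\text{ for all $w$ with $j$ soft letters}\quad\Longrightarrow\quad Q\in\mathcal L_{j+1}.
\end{align}
The vanishing is assumed to all orders in $\tau$, for all on-shell kinematics that tend to the given $\bar p_i$.

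Modulo $\mathcal L_{j+1}$ the derivatives commute, by (\ref{softeom}). For each placement of $j$ field strengths among the hard legs, the terms of $Q$ are therefore described by a formal power series $h(\ell_1,\dots,\ell_N;k_1,\dots,k_j)$. Here $\ell_i$ stands for $D$ acting on $\Phi_i$, and $k_a$ for $D$ acting on the $a$-th field strength. The series has a vector index for each $\Phi_i$ and an antisymmetric pair of indices for each $F$.

On a word with exactly $j$ soft letters, each $F$ must supply one letter, and none is left for the $\Phi_i$ or the connections. Only the placement that matches $w$ contributes. The hypothesis of (\ref{key}) thus says that, on shell,
\begin{align}
\label{symbol}
h(\ell;k)\cdot\zeta_1\cdots\zeta_N\,f_1\cdots f_j=0 .
\end{align}

Four kinds of terms can be removed from $h$ without changing $Q$ modulo $\mathcal L_{j+1}$:
\begin{enumerate}
\item[(a)] Terms in which the index for $\Phi_i$ is carried by $\bar p_i+\ell_i$, because $\nabla\cdot\Phi_i=0$.
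\item[(b)] Multiples of $2\bar p_i\cdot\ell_i+\ell_i^2$, because $\nabla^2\Phi_{i\nu}=-2[F_{\mu\nu},\Phi_i^\mu]$.
\item[(c)] Multiples of a component of $\sum_i\ell_i+\sum_ak_a$, because $\Tr[D_\mu Z]_w=0$.
\item[(d)] Terms in which the index pair for an $F$ has the form $(k_a\wedge u)^{\mu\nu}$, or $k_{a\lambda}c^{\lambda\mu\nu}$ with $c$ totally antisymmetric, because of the last two identities in (\ref{softeom}).
\end{enumerate}
The identities behind these rules hold on words with any number of soft letters. This is what will carry the conclusion from $j$ soft gluons to all $m$.

For each $i$ choose a component $\mu_i$ with $\bar p_i^{\mu_i}\neq0$. Then $(\bar p_i+\ell_i)^{\mu_i}$ is an invertible power series, and by (a) we can remove the component $\mu_i$ of the $i$-th index of $h$. The components of $\zeta_i$ that still occur in (\ref{symbol}) are unconstrained.

Next consider the $N+d$ functions in (b) and (c). Their parts linear in $\ell$ are independent. Indeed, a relation $\sum_ic_i\,\bar p_i\cdot\ell_i+v\cdot\sum_i\ell_i=0$ requires $c_i\bar p_i=-v$ for all $i$. The $\bar p_i$ are non-zero and not all parallel, so $v=0$ and $c_i=0$. By the inverse function theorem we can use as coordinates these $N+d$ functions, the $k_a$, and a subset $z$ of the components of the $\ell_i$. Rules (b) and (c) then reduce $h$ to a series in $z$ and the $k_a$ alone.

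On shell, $z$ is now free, and the pairs $(k_a,\epsilon_a)$ vary independently, subject only to $k_a^2=k_a\cdot\epsilon_a=0$. So (\ref{symbol}) holds separately for each monomial in $z$ and the remaining components of the $\zeta_i$, and for each degree in each $k_a$. For $j=0$ this already gives $h=0$.

For $j>0$, each such piece of $h$ lies in a tensor product of $j$ finite-dimensional spaces of polynomials $h^{\mu\nu}(k_a)$. It is annihilated by the tensor product of the maps that send $h^{\mu\nu}(k_a)$ to the on-shell function $h^{\mu\nu}f_{a\mu\nu}$. The kernel of a tensor product of linear maps is spanned by products in which one factor lies in the kernel of its own map. Appendix \ref{kernel} shows that such a factor is a sum of the two forms in (d). Thus all of $h$ can be removed, which proves (\ref{key}).

\subsection{The general result}

Define $H_0,H_1,\dots$ in turn as follows. Let $H_j$ be any local series with exactly $j$ field strengths in each term, such that
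\begin{align}
\label{match}
(H_j)_w=A(w)-\sum_{i<j}(H_i)_w\qquad\text{for all $w$ with $j$ soft letters.}
\end{align}
In practice one writes the right hand side as a contraction $h\cdot\zeta_1\cdots\zeta_N\,f_1\cdots f_j$, which is a finite linear problem at each order. One then substitutes
\begin{align}
\label{lift}
\zeta_i\to\Phi_i,\qquad f_a\to F,\qquad \ell_i,\,k_a\to D\ \text{acting on the corresponding factor},
\end{align}
takes the trace, and sums over placements. Only amplitudes with at most $j$ soft gluons enter.

We show by induction that this is always possible. Suppose that $\mathcal O-\sum_{i<j}H_i\in\mathcal L_j$, which holds for $j=0$. By (\ref{local}), the terms of this difference with exactly $j$ field strengths solve (\ref{match}), so a solution exists. For any solution $H_j$, the series $\mathcal O-\sum_{i\leq j}H_i$ lies in $\mathcal L_j$ and vanishes on words with $j$ soft letters. By (\ref{key}) it lies in $\mathcal L_{j+1}$, which completes the induction. With (\ref{count}) we arrive at the general result
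\begin{align}
\label{main}
\boxed{\ A(w)=\sum_{i=0}^{j}(H_i)_w+O(\tau^{2j+2-m})\ }
\end{align}
for every $j\geq0$ and every color ordering $w$ with any number $m$ of soft gluons. The individual $H_i$ depend on the choices made in (\ref{match}), but their sum does not, to the stated accuracy. Since all orderings are covered, (\ref{main}) also gives the expansion of the color-dressed amplitude.

The derivation from (\ref{local}) onward applies to every local hard interaction $\mathcal O$. In this class the error term cannot be improved. To see this, add to $\mathcal O$ the term
\begin{align}
\Tr\big[(c^{\mu\nu}F_{\mu\nu})^{j+1}\,(c_1\cdot\Phi_1)\cdots(c_N\cdot\Phi_N)\big]
\end{align}
with generic constants. It does not change any amplitude with at most $j$ soft gluons. For $m>j$ soft gluons between $q=p_N$ and $p=p_1$, its leading contribution is
\begin{align}
\tau^{2j+2-m}\,Z_{1\dots m}\prod_ic_i\cdot\zeta_i,\qquad Z=W_q^{-1}(c\cdot F)^{j+1}W_p .
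\end{align}
For $m=j+1$ we have $Z_{1\dots m}=\prod_ac\cdot f_a\neq0$. For larger $m$, (\ref{W}) shows that the residue of $Z_{1\dots m}$ at $p\cdot k_m=0$ is $(p\cdot\epsilon_m)Z_{1\dots m-1}$. So $Z_{1\dots m}\neq0$ for all $m>j$, and no rule valid for all local hard interactions can obtain the order $\tau^{2j+2-m}$ from at most $j$ soft gluons.

\section{Explicit examples and general pattern}
\label{examples}

\subsection{The soft operators}

Let $\hat A_N(p,\zeta)$ be any function that is linear in each $\zeta_i$, analytic in unconstrained $p_i$ near $\bar p_i$, and equal to $A_N$ on shell. We obtain $H_0$ by applying (\ref{lift}) to its Taylor series, with symmetrized derivatives. On $\phi_i$ the derivative $D$ acts as $\ell_i+\hat D$, and the numbers $\ell_i$ just move the expansion point from $\bar p_i$ to $p_i$. Hence
\begin{align}
\label{H0}
H_0&=\Tr\prod_{i=1}^N\Big(W_{p_i}\sum_{r\geq0}\Omega^{(r)}(p_i)\,W_{p_i}^{-1}\Big)\hat A_N,\\
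\label{Omega}
\Omega^{(r)}(p)&=\sum_{s=0}^r\frac1{s!}\Big(\hat D_{\mu_1}\cdots\hat D_{\mu_s}\phi^{(r-s)}_\nu\Big)
\frac{\partial^{s+1}}{\partial p_{\mu_1}\cdots\partial p_{\mu_s}\,\partial\zeta_\nu},
\end{align}
where the $p$ and $\zeta$ derivatives act only on $\hat A_N$. By linearity in $\zeta$, $\Omega^{(0)}=T$.

At first order, the last relation in (\ref{lc}) combines the two terms of (\ref{Omega}) into an angular momentum operator:
\begin{align}
\label{Om1}
\Omega^{(1)}&=-\frac1{2p\cdot\hat\partial}\Big([G_{\mu\nu},T]\,J^{\mu\nu}-[\partial\cdot b,T]+[b^\mu,[b_\mu,T]]\Big),\\
J^{\mu\nu}&=p^\mu\frac{\partial}{\partial p_\nu}+\zeta^\mu\frac{\partial}{\partial\zeta_\nu}-(\mu\leftrightarrow\nu).\notag
\end{align}
The currents follow from the field equation for $b$, which reads $k_I^2b_I-(k_I\cdot b_I)k_I=\eta_I$ with $\eta_I$ given below. Contracting it with $p$ gives the Gauss law
\begin{align}
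\label{gauss}
x_I\,k_I\cdot b_I=\sum_{I=KL}(x_L-x_K)\,b_K\cdot b_L .
\end{align}
Starting from $b_a^\nu=p_\mu f_a^{\mu\nu}/x_a$ and $G_a=f_a$, we therefore have for $|I|\geq2$
\begin{align}
\label{rec}
\eta_I^\nu&=\sum_{I=KL}\Big[(k_I\cdot b_K)\,b_L^\nu+b_{K\mu}G_L^{\mu\nu}-(K\leftrightarrow L)\Big],\notag\\
b_I&=\frac1{k_I^2}\Big(\eta_I-\frac{p\cdot\eta_I}{x_I}\,k_I\Big),\qquad
G_I=\frac{k_I\wedge\eta_I}{k_I^2}-\sum_{I=KL}b_K\wedge b_L .
\end{align}
In these sums $K$ and $L$ are non-empty. The soft polarizations enter only through the $f_a$, so every current is gauge invariant. Using (\ref{gauss}), the coefficients of (\ref{Om1}) become
\begin{align}
\label{Om1c}
\Omega^{(1)}_{IT}&=-\frac{G_{I\mu\nu}J^{\mu\nu}}{2x_I}-\frac1{x_I^2}\sum_{I=KL}x_K\,b_K\cdot b_L,\notag\\
\Omega^{(1)}_{TI}&=+\frac{G_{I\mu\nu}J^{\mu\nu}}{2x_I}-\frac1{x_I^2}\sum_{I=KL}x_L\,b_K\cdot b_L,\qquad
\Omega^{(1)}_{KTL}=\frac{b_K\cdot b_L}{x_K+x_L}.
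\end{align}
The last one is needed only when a hard leg has soft gluons on both sides.

Now let all soft gluons lie between $q=p_N$ and $p=p_1$, and define $S=W_q^{-1}W_p$, so that $S_\emptyset=1$. Then (\ref{H0}) gives $(H_0)_w=\sum_r\tau^{r-m}S_m^{(r)}\hat A_N$, with
\begin{align}
\label{Sr}
S^{(r)}_m=\sum_{s=0}^r\ \sum_{1\dots m=IKL}\Omega^{(s)}_{TI}(q)\,S_K\,\Omega^{(r-s)}_{LT}(p).
\end{align}
Here $I,K,L$ may be empty, and $\Omega^{(r)}_T=\delta_{r0}$. In particular $S^{(0)}_m=S_{1\dots m}$, and the complete sub-leading operator is
\begin{align}
\label{S1}
S^{(1)}_m=\sum_{r=1}^m\Big(S_{1\dots r-1}\,\Omega^{(1)}_{r\dots m\,T}(p)+\Omega^{(1)}_{T\,1\dots r}(q)\,S_{r+1\dots m}\Big).
\end{align}

At the next order we also need the terms of $H_1$ without derivatives. Only the one with $F$ between $\Phi_N$ and $\Phi_1$ contributes. Call its coefficient $R_{\mu\nu}$ after contraction with the $\zeta_i$. To lowest order it multiplies $W_q^{-1}F^{\mu\nu}W_p=S\,G^{\mu\nu}(p)$. So (\ref{main}) with $j=1$ gives (\ref{three}).

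\subsection{One soft gluon}

For $m=1$ we recover the known factors \cite{Weinberg,Casali,BDDN}
\begin{align}
S_1^{(0)}=\frac{\epsilon_1\cdot p}{k_1\cdot p}-\frac{\epsilon_1\cdot q}{k_1\cdot q},\qquad
S_1^{(1)}=\frac{\epsilon_{1\mu}k_{1\nu}J_p^{\mu\nu}}{k_1\cdot p}-\frac{\epsilon_{1\mu}k_{1\nu}J_q^{\mu\nu}}{k_1\cdot q}.
\end{align}
Since $k_1^2=0$, the recursion (\ref{phi}) stops after one step. For $r\geq1$ we find
\begin{align}
\Omega^{(r)}_{1T}=-\Omega^{(r)}_{T1}=-\frac{f_{1\mu\nu}}{x_1}\Big(\frac{p^\mu}{r!}\frac{\partial}{\partial p_\nu}+\frac{\zeta^\mu}{(r-1)!}\frac{\partial}{\partial\zeta_\nu}\Big)\Big(k_1\cdot\frac{\partial}{\partial p}\Big)^{r-1}.
\end{align}
The orbital part has the form of the universal term in eq.~(3.13) of \cite{BSS}. The tensor in (\ref{three}) is fixed by
\begin{align}
f_1^{\mu\nu}R_{\mu\nu}=\lim_{\tau\to0}\frac1\tau\Big[A_{N+1}-\big(\tau^{-1}S_1^{(0)}+S_1^{(1)}+\tau S_1^{(2)}\big)\hat A_N\Big].
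\end{align}
This determines it completely, because the on-shell $f_1$ span all antisymmetric tensors.

\subsection{Two soft gluons}

One step of (\ref{rec}) gives
\begin{align}
b_{12}&=\frac1{k_1\cdot k_2}\Big[(b_1\cdot k_2)\,b_2-(b_2\cdot k_1)\,b_1+b_1\cdot b_2\,\frac{x_2k_1-x_1k_2}{x_{12}}\Big],\notag\\
G_{12}&=k_{12}\wedge b_{12}-b_1\wedge b_2,\qquad
\Omega^{(1)}_{12T}=-\frac{G_{12\,\mu\nu}J^{\mu\nu}}{2x_{12}}-\frac{x_1\,b_1\cdot b_2}{x_{12}^2}.
\end{align}
The sum over both orderings is $\Omega^{(1)}_{12T}+\Omega^{(1)}_{21T}=-b_1\cdot b_2/x_{12}$. After $k_a\to-k_a$ this is the two-photon term in eq.~(3.21) of \cite{Engel}.

In four dimensions $b_a$ is the polarization vector with reference momentum $p$. For helicities $(1^+,2^-)$ we have $b_1\cdot b_2=\langle2p\rangle[1p]/([2p]\langle p1\rangle)$ and $2x_a=\langle ap\rangle[pa]$. The part of $S_2^{(1)}$ without derivatives is then
\begin{align}
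2\left(\frac{\langle q2\rangle^2[1q]}{\langle q1\rangle\,(2q\cdot k_{12})^2}+\frac{[p1]^2\langle2p\rangle}{[p2]\,(2p\cdot k_{12})^2}\right).
\end{align}
This is the contact term in eq.~(44) of \cite{Klose}, up to the factor $\sqrt2$ per gluon that is dropped in spinor helicity conventions.

\subsection{Three soft gluons and beyond}

For $m=3$ the only new ingredient in (\ref{S1}), apart from its mirror image, is
\begin{align}
\Omega^{(1)}_{123T}=-\frac{J_{\mu\nu}}{2x_{123}}\Big(\frac{k_{123}\wedge\eta_{123}}{k_{123}^2}-b_1\wedge b_{23}-b_{12}\wedge b_3\Big)^{\mu\nu}
-\frac{x_1\,b_1\cdot b_{23}+x_{12}\,b_{12}\cdot b_3}{x_{123}^2},
\end{align}
where
\begin{align}
\eta_{123}^\nu={}&(k_{23}\cdot b_1)\,b_{23}^\nu-(k_{123}\cdot b_{23})\,b_1^\nu+b_{1\mu}G_{23}^{\mu\nu}-b_{23\,\mu}f_1^{\mu\nu}\notag\\
&+(k_{123}\cdot b_{12})\,b_3^\nu-(k_{12}\cdot b_3)\,b_{12}^\nu+b_{12\,\mu}f_3^{\mu\nu}-b_{3\mu}G_{12}^{\mu\nu}.
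\end{align}
No algebraic equations have to be solved at higher $m$. There are $m(m+1)/2$ subwords, each with fewer than $m$ splittings. At fixed $d$, all currents $b_I$ and $G_I$ are therefore obtained in $O(m^3)$ rational operations.

\subsection{General pattern and the scattering equations}

The leading factor $S(q,p)$ determines all other universal functions. Differentiating $(p\cdot\partial-p\cdot B)W=0$ with respect to $p^\mu$ and multiplying by $W^{-1}$ gives $b_\mu=p\cdot\partial\,(W^{-1}\partial W/\partial p^\mu)$, or
\begin{align}
\label{bfromS}
b_{I\mu}=x_I\,\frac{\partial S_I(q,p)}{\partial p^\mu}\bigg|_{q=p}.
\end{align}
If $S$ is known only for null $p$, this fixes $b_I$ up to a multiple of $p$, and (\ref{gauss}) fixes that multiple. The field $b$ in turn determines $G$, $\hat D$ and $\phi$. In any local series the Wilson lines of neighboring legs combine into $S(p_i,p_{i+1})$. So every term of (\ref{main}) can be evaluated from its coefficients and the leading soft factors.

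We now recall the formula of \cite{Z} for these factors. For a word $I=a_1\dots a_s$ attached to a hard momentum $p$, let $\sigma_{ac}=\sigma_a-\sigma_c$ and
\begin{align}
E_a=\frac{k_a\cdot p}{\sigma_a}+\sum_{c\in I,\,c\neq a}\frac{k_a\cdot k_c}{\sigma_{ac}},\qquad
\mathcal I_I(p)=\frac{\Pf\psi_I(p)}{\sigma_{a_1a_2}\cdots\sigma_{a_{s-1}a_s}\,\sigma_{a_s}},\qquad \mathcal I_\emptyset=1 .
\end{align}
Here $\psi_I(p)$ is the $2s\times2s$ CHY matrix \cite{CHY} of the gluons in $I$, with diagonal entries $-\epsilon_a\cdot p/\sigma_a-\sum_{c\in I,\,c\neq a}\epsilon_a\cdot k_c/\sigma_{ac}$ in its $C$ block. The result of \cite{Z} is that $S_{1\dots m}$ is the leading term in $\tau$ of
\begin{align}
\label{Zform}
&\sum_{r=1}^{m+1}(-1)^{r+1}\int d\nu_r\ \mathcal I_{r-1\dots1}(q)\,\mathcal I_{r\dots m}(p),\\
&d\nu_r=(-1)^{m+1}d^m\sigma\,\frac{2m}{\sum_aE_a}\prod_{a=1}^{m-1}\delta(E_a-E_{a+1})\ \delta(\sigma_1+\sigma_m-2).\notag
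\end{align}
In the $r$-th term, $E_a$ refers to the word $r-1\dots1$ and $q$ if $a<r$, and to $r\dots m$ and $p$ otherwise.\footnote{Overall signs of Pfaffians are left open in \cite{Z}. We order the rows as $k_{a_1},\epsilon_{a_1},k_{a_2},\epsilon_{a_2},\dots$, so that the Pfaffian of two blocks is the product of their Pfaffians. The sign of $d\nu_r$ then matches (\ref{BG}). For $m=1$ this is immediate. For higher $m$ it follows by induction, on comparing the coefficient of $(\epsilon_1\cdot q)\prod_{a>1}\epsilon_a\cdot p$ in (\ref{conj}) and in $W_q^{-1}W_p$.} Denote the $r=1$ integral by $P_{1\dots m}(p)$, and put $P_\emptyset=1$. The conjecture of \cite{Z} is that the $r$-th integral equals $P_{r-1\dots1}(q)P_{r\dots m}(p)$. The difficulty is that the measure couples the two groups of gluons.

This coupling can be scaled away. We treat the kinematic invariants as independent and generic. At a solution all $E_a$ have a common value $\lambda$. It is non-zero, because $\sum_a\sigma_aE_a$ is a sum of invariants that does not depend on $\sigma$. The $E_a$ are homogeneous of degree $-1$, so $\sigma\to\lambda\sigma$ gives a solution of $E_a=1$.

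Conversely, a solution of $E_a=1$ can be rescaled to satisfy $\sigma_1+\sigma_m=2$ unless $\sigma_1+\sigma_m=0$. The equations $E_a=1$ express the $m$ soft-hard invariants through the $m$ variables $\sigma_a$ and the other invariants. So this exception occurs only on a hypersurface, and generically the two sets of solutions are in bijection.

It remains to compare Jacobians. The Jacobian matrix of (\ref{Zform}) has the rows $d(E_a-E_{a+1})$ and $d(\sigma_1+\sigma_m)$. Replacing the last row by $dE_m$ turns its determinant into $\det(\partial E/\partial\sigma)$. By homogeneity the first $m-1$ rows annihilate the vector $\sigma$ at a solution. Each determinant is therefore proportional to the value of its last row on $\sigma$, which is $2$ in the first case and $-\lambda$ in the second. A solution thus has the weight
\begin{align}
(-1)^{m+1}\,\frac{2m}{m\lambda}\cdot\frac{-\lambda}{2\det(\partial E/\partial\sigma)}=\frac1{\det(-\partial E/\partial\sigma)}.
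\end{align}
This determinant and the integrand both have degree $-2m$ in $\sigma$, so their ratio is unchanged by the rescaling. The equations $E_a=1$ do not couple the two groups, and the determinant is block diagonal. Hence each integral factorizes, even before the expansion in $\tau$. At leading order we obtain
\begin{align}
\label{conj}
S_{1\dots m}=\sum_{r=1}^{m+1}(-1)^{r+1}P_{r-1\dots1}(q)\,P_{r\dots m}(p),\qquad
P_I(p)=\sum_{\{E_a=1\}}\frac{\mathcal I_I(p)}{\det(-\partial E/\partial\sigma)} .
\end{align}
This proves the conjecture. Together with (\ref{bfromS}), it gives a scattering equation representation of the universal functions at every order.

\section{Multi-soft factors in other theories}
\label{other}

\subsection{Yang-Mills-scalar theory}

This theory follows from Yang-Mills by dimensional reduction. Take an even number $m$ of adjacent soft scalars of one flavor. This means $\epsilon_a=e$, where $e$ points in an extra dimension and $e^2=1$. By reflection symmetry in that direction, $B_I$ and $b_I$ are parallel to $e$ for odd $|I|$ and lie in spacetime for even $|I|$. Hence $S_I$ vanishes for odd $|I|$.

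Only the $G_I$ of even length therefore occur in (\ref{S1}), and these have only spacetime components. No derivative in an extra direction is needed, and (\ref{S1}) is the sub-leading operator acting on the Yang-Mills-scalar amplitude. For $m=2$ it contains
\begin{align}
\label{yms}
\Omega^{(1)}_{12T}=\frac{k_{1\mu}k_{2\nu}J^{\mu\nu}}{k_1\cdot k_2\;x_{12}}-\frac{x_1}{x_{12}^2}.
\end{align}
This extends the double-soft theorem of \cite{CHYsoft} to all even $m$.

\subsection{Non-linear sigma model}

For pions, the leading factor is known for all $m$ \cite{DuLuo,Z}, and the next order for $m=2$ \cite{CHYsoft} and $m=3$ \cite{LowYin}. The field equation is $\partial^\mu(U^{-1}\partial_\mu U)=0$, where $U=1+2i\sum(\text{letters})+\dots$. As in (\ref{BG}), the amplitude is a fixed multiple of the coefficient of $Y$ in its left hand side. Let $\xi^2$ be the solution in the soft letters, and introduce the usual background variables \cite{GL}
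\begin{align}
B_\mu=-\tfrac12(\xi^{-1}\partial_\mu\xi+\xi\partial_\mu\xi^{-1}),\qquad
\omega_\mu=\tfrac12(\xi^{-1}\partial_\mu\xi-\xi\partial_\mu\xi^{-1}).
\end{align}
They satisfy
\begin{align}
\label{nlsmid}
\nabla\cdot\omega=0,\qquad \nabla_\mu\omega_\nu=\nabla_\nu\omega_\mu,\qquad F_{\mu\nu}=[\omega_\mu,\omega_\nu].
\end{align}
With $U=\xi e^\Psi\xi$ the field equation becomes, after conjugation by $\xi$,
\begin{align}
\nabla^\mu\mathcal J_\mu-[\omega^\mu,\mathcal J_\mu]=0,\qquad
\mathcal J_\mu=e^{-\Psi}\big(\nabla_\mu e^\Psi+\{\omega_\mu,e^\Psi\}\big).
\end{align}
Its linear part is the symmetric operator $\Delta\Psi=\nabla^2\Psi-[\omega^\mu,[\omega_\mu,\Psi]]$. Section \ref{locality} therefore applies, with local series built from $\omega$ in place of $F$. The coefficients of $\xi$ have degree zero in the soft momenta. Thus $\Phi_i$ is $O(1)$, and each $D$ or $\omega$ costs one power of $\tau$.

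In section \ref{reduction}, rule (a) is not needed, rules (b) and (c) are unchanged, and a factor $\omega$ evaluates to $ik_a$. A polynomial $h^\mu(k)$ with $k\cdot h=0$ on the light cone has $k\cdot h=g\,k^2$. As in the last step of appendix \ref{kernel}, $h^\mu-gk^\mu=k_\lambda c^{\lambda\mu}$ with $c$ antisymmetric. Both pieces are removed by (\ref{nlsmid}), so (\ref{key}) holds again. For every $m$ we obtain
\begin{align}
A(w)=\sum_{i=0}^j(H_i)_w+O(\tau^{j+1}),
\end{align}
where $H_i$ has $i$ factors of $\omega$ and is fixed by amplitudes with at most $i$ soft pions.

For even $N$ the amplitude with one soft pion vanishes. So does the corresponding coefficient of $H_0$, because $B$ and $\omega^2$ start at two letters. We may then take $H_1=0$, and the order $\tau$ is determined by $A_N$ for all even $m$. The operator is (\ref{S1}), where $\Omega^{(1)}$ is given by (\ref{Om1}) with purely orbital $J$ and with the extra term
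\begin{align}
\frac1{2p\cdot\hat\partial}\,[\tilde\omega^\mu,[\tilde\omega_\mu,T]],\qquad \tilde\omega=W^{-1}\omega W .
\end{align}
For $m=2$ we have $B_{12}=(k_1-k_2)/2$, and $\Omega^{(1)}_{12T}$ is $k_1\cdot k_2$ times (\ref{yms}). This is the relation between the two theories found in \cite{CHYsoft}.

\appendix
\section{Polynomials that vanish on a free field strength}
\label{kernel}

Let $h^{\mu\nu}(k)$ be an antisymmetric polynomial, homogeneous of degree $s$. Suppose that $h^{\mu\nu}k_\mu\epsilon_\nu=0$ for all complex $k,\epsilon$ with $k^2=k\cdot\epsilon=0$. We show that
\begin{align}
\label{ker}
h^{\mu\nu}=(k\wedge u)^{\mu\nu}+k_\lambda c^{\lambda\mu\nu},
\end{align}
where $u$ and $c$ are polynomial and $c$ is totally antisymmetric.

Put $v^\nu=k_\mu h^{\mu\nu}$. At each non-zero point of the cone $k^2=0$, the vector $v$ is orthogonal to all of $k^\perp$. Hence $v=gk$ there, with $g$ regular away from the origin. The cone is a hypersurface whose only singular point has codimension $d-1\geq2$, so it is a normal variety and $g$ extends to a polynomial. Therefore $v=gk+k^2u$ identically, for some polynomial $u$.

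Antisymmetry gives $k\cdot v=0$, so $g=-k\cdot u$ and $v^\nu=k_\mu(k\wedge u)^{\mu\nu}$. The difference $h'=h-k\wedge u$ thus satisfies $k_\mu h'^{\mu\nu}=0$ for all $k$. Differentiating this relation and using homogeneity, we find
\begin{align}
k_\lambda\Big(\frac{\partial h'^{\mu\nu}}{\partial k_\lambda}+\frac{\partial h'^{\nu\lambda}}{\partial k_\mu}+\frac{\partial h'^{\lambda\mu}}{\partial k_\nu}\Big)=(s+2)\,h'^{\mu\nu}.
\end{align}
The bracket is totally antisymmetric, which proves (\ref{ker}).

\end{document}
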